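\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HW}{{\mathrm{H}_{\mathrm{W}}\Z}}
\newcommand{\HF}{{\mathrm{H}\Z/2}}
\newcommand{\KW}{\underline{K}^W}
\newcommand{\kM}{\underline{k}^M}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\otau}{\overline{\tau}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\oM}{\overline{M}}
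\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Th}{Th}

\begin{document}
\title{A Short Computation of the Dual Motivic Witt Cohomology Steenrod Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Burghardt's presentation of the algebra $\HW_{**}\HW$ over any extension of a field $F$ of characteristic not $2$ with $K^M_2(F)/2=0$, and we correct some misprints and omissions in its statement. The $\eta$-Bockstein complex is identified with a Koszul complex, which yields both the relations and their completeness. A vanishing line, checked on smooth projective varieties, replaces all completion arguments. Neither slice convergence nor the cellularity of $\HW$ is used.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Since the work of Milnor \cite{Mi}, the stable operations of a cohomology theory have usually been studied through its commutative ring of cooperations. For mod $p$ cohomology this ring is free over the coefficients. For integral cohomology it has torsion, and one describes it by means of the Bockstein \cite{Ko}.

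For motivic cohomology mod $2$ the ring of cooperations is due to Voevodsky \cite{V1}, and in positive characteristic to Hoyois, Kelly and {\O}stv{\ae}r \cite{HKO}. Writing $k^M_*$ for Milnor K-theory mod $2$ of the base field, it is
\begin{equation}\label{eq:A}
A:=\HF_{**}\HF=k^M_*[\tau][\tau_0,\tau_1,\ldots,\xi_1,\xi_2,\ldots]/(\tau_i^2+\rho\tau_{i+1}+\otau\xi_{i+1}),\qquad \otau:=\tau+\rho\tau_0.
\end{equation}
Motivic Witt cohomology $\HW$, introduced by Bachmann \cite{Ba}, refines $\HF$ in the way that the Witt ring refines $\Z/2$. Its coefficient ring is $K^W_*[\tau]/(\eta\tau)$, where $K^W_*$ is Witt K-theory and $\eta$ is the Hopf map. Burghardt \cite{Bu} described its cooperations by generators and relations over a large class of fields. The purpose of this paper is to prove that description more simply.

To state it, let $\oxi_i$ be the conjugate of $\xi_i$ and put
\[
\zeta_1:=\tau_1,\quad u_1:=\tau_0,\qquad\qquad \zeta_i:=\oxi_i,\quad u_i:=\oxi_{i-1}^{\,2}\quad(i\geq2).
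\]
For a finite set $I\subset\{1,2,\ldots\}$ write $\zeta_I=\prod_{i\in I}\zeta_i$, and use the same notation for other indexed families. Define
\begin{equation}\label{eq:gens}
t(I):=\tau\zeta_I,\qquad c(I):=\sum_{i\in I}u_i\zeta_{I\setminus i}.
\end{equation}
In \cite{Bu} index sets do not contain $1$, and $t(I\cup\{1\})$ and $c(I\cup\{1\})$ are called $t_1(I)$ and $c_1(I)$. The generators of $\HW_{**}\HW$ will be lifts of the elements \eqref{eq:gens}, denoted by the same symbols, together with lifts $t_j$ of $\tau_j$ for $j\geq2$ and a lift $s$ of $\tau_0^3\tau_1$. We abbreviate the following polynomials in these generators:
\begin{gather*}
\tau:=t(\emptyset),\qquad u_i:=c(\{i\}),\qquad g_0:=1,\qquad g_m:=\sum_{i=1}^m g_{m-i}^{2^i}u_{i+1},\\
w_n:=\sum_{i=2}^n g_{n-i}^{2^{i-1}}\big(t(\{i\})+\rho\, c(\{1,i\})+u_1^2u_i\big),\qquad v_1:=\rho t_2+w_2,\qquad v_i:=u_{i+1}\quad(i\geq2),\\
t(I,J):=v_{I\cap J}\,t(I\triangle J),\qquad c(I,J):=v_{I\cap J}\,c(I\triangle J).
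\end{gather*}
Here $\triangle$ is the symmetric difference. We will see that $g_m$, $w_n$ and $v_i$ lift $\xi_m^2$, $\otau\xi_n$ and $\zeta_i^2$.

\begin{theorem}[see Thm.~\ref{mainthm}]\label{introthm}
Suppose that $k$ contains a field $F$ with $k^M_2(F)=0$. Each element \eqref{eq:gens} has a unique lift to $\HW_{**}\HW$ that is killed by $\eta$, and these lifts generate the ideal of $\eta$-torsion. There are lifts $s$ and $t_j$ such that, as a right $\HW_{**}$-algebra,
\[
\HW_{**}\HW\cong\HW_{**}[s,t_2,t_3,\ldots,c(I),t(I)]/(\ldots).
\]
The relations are that the right action of $\tau\in\HW_{**}$ is multiplication by $t(\emptyset)+\rho u_1$, and
\begin{gather}
\eta\, c(I)=\eta\, t(I)=0,\qquad c(\emptyset)=0,\qquad u_1^4=\tau^2u_2,\tag{R1}\\
t_j^2=\rho t_{j+1}+w_{j+1},\qquad s^2=\tau^2u_1^2u_2v_1,\tag{R2}\\
t(I)t(J)=\tau\, t(I,J),\qquad c(I)t(J)=\sum_{i\in I}u_i\,t(I\setminus i,J),\qquad s\,t(J)=u_1^3\,t(\{1\},J),\tag{R3}\\
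c(I)c(J)=\sum_{i\in I}u_i\,c(I\setminus i,J)\quad(1\notin I\setminus J),\qquad s\,c(J)=u_1^3\,c(\{1\},J)+\tau u_2\,t(J).\tag{R4}
\end{gather}
With $|\zeta_1|=(3,1)$ and $|\zeta_i|=(2^{i+1}-2,2^i-1)$ for $i\geq2$, the generators have bidegrees
\[
|s|=(6,1),\qquad |t_j|=(2^{j+1}-1,2^j-1),\qquad |t(I)|=|\zeta_I|-(0,1),\qquad |c(I)|=|\zeta_I|-(2,1).
\]
\end{theorem}

Inverting $\eta$ gives the cooperations of $\mathrm{HW}=\HW[\eta^{-1}]$; see Corollary~\ref{cor}.

\begin{remark}\label{corrections}
If one separates cases according to whether $1$ lies in $I$ and in $J$, Theorem~\ref{introthm} becomes \cite[Thm.~5.4]{Bu}, with the same fields and the same generators. The element $w_n$ is written $\xi_n\tau$ there. We have made explicit the relations that involve $\eta$ and the right action of $\tau$, and we have made the following necessary corrections.
\begin{enumerate}[(i)]
\item The printed relation $c(\emptyset)=1$ must read $c(\emptyset)=0$, since $c(\emptyset)$ is an empty sum.
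\item The printed formula for $t(I)t(J)$ lacks a factor $\tau$ and is not homogeneous without it.
\item The printed degrees of $s$, $c(I)$ and $c_1(I)$ differ from those of the elements they lift.
\item The formulas for $c(I)t_1(J)$ and $s\,c(I)$, where $1\notin I$, are not listed. They do not follow from the other relations. To see this, map to $\F_2[x,y,z]/(x^2,y^2,z^2,yz)$ by the augmentation on coefficients, sending $c(\{2,3\})$, $t(\{1\})$, $s$ to $x,y,z$ and all other generators to $0$. Exactly two relations fail, those for $c(\{2,3\})t(\{1\})$ and $s\,c(\{2,3\})$.
\end{enumerate}
\end{remark}

\subsection{Outline}
As in \cite{Bu}, we write $\HW_{**}\HW$ as the fiber product of $\KW_{**}\HW$ and $\HF_{**}\HW$ over $\kM_{**}\HW$, and we study the first factor with the $\eta$-Bockstein. There are four simplifications.
\begin{enumerate}[(1)]
\item Over fields of finite $2$-cohomological dimension, $\KW_{**}\HW$ vanishes in all sufficiently negative weights (Proposition~\ref{vanishing}). This follows from Atiyah duality and the vanishing of high powers of the fundamental ideal. It takes the place of the completeness theorem \cite[Thm.~5.1]{BH}, which rests on slice convergence, and of the theory of complete modules.
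\item A basis of $\HF_{**}\HW$ is obtained by two substitutions that are trivial modulo the nilpotent element $\rho$ (Proposition~\ref{basis}). No ordering of monomials is needed.
\item In this basis the Bockstein complex is the Koszul complex of $u_1,u_2,\ldots$, so its homology is given by the K\"unneth formula (Lemma~\ref{koszul}). This replaces the term-by-term analysis of cycles in \cite{Bu}. We never need a presentation of any of the three rings in the fiber product.
\item Allowing the index $1$ merges four families of generators into two, and their product formulas become instances of the Leibniz rule (Lemma~\ref{relations}). The same Koszul homology shows that there are no further relations (Lemma~\ref{complete}).
\end{enumerate}

\subsection{Acknowledgments}
The theorem, its generators, the use of the fiber product and the degree count that produces $s$ and $t_j$ are Burghardt's \cite{Bu}. According to that paper, $\HF_{**}\HW$ was known earlier to Kylling. The identification of the Bockstein with $\Sq^2$, and the idea of computing $\KW$-homology from it, are due to Bachmann and Hopkins \cite[Sec.~6]{BH}. They also determined the $2$-local module $\mathrm{HW}\wedge\mathrm{HW}$, a result we do not use. Splitting a Bockstein complex as a tensor product and multiplying boundaries by the Leibniz rule are classical devices. Dundas and {\O}stv{\ae}r \cite{DO} apply them to integral motivic cohomology, in parallel with Kochman's work \cite{Ko}.

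\subsection{Conventions}
All fields have characteristic not $2$. We write $X_{**}Y=\pi_{**}(X\wedge Y)$ for $X,Y\in\SH(k)$. A map $f$ applied to the left or right smash factor induces $f^L$ or $f^R$. An element of bidegree $(p,q)$ has \emph{weight} $q$ and lies on the \emph{$(p-q)$-line}. We have $|\eta|=(1,1)$, $|\tau|=(0,-1)$ and $|\rho|=(-1,-1)$, where $\rho=[-1]$. The letters $I,J$ denote finite subsets of $\{1,2,\ldots\}$, the letter $S$ denotes a finite subset of $\{2,3,\ldots\}$, and $\epsilon\in\{0,1\}$.

\section{Preliminaries}
We list the standard facts that we use and then prove the vanishing line.

\subsection{Homotopy Modules and Effective Covers}\label{sec:facts}
Let $\KW=\underline{K}^{MW}/(2+\eta\rho)$ and $\kM$ be the homotopy modules of Witt K-theory and of Milnor K-theory mod $2$. They are commutative ring spectra, and their homotopy groups $K^W_*$ and $k^M_*$ lie on the $0$-line. By \cite{Mo1,Mo2}, the sheaf $\KW_n$ is the unramified sheaf $\bI^n$ of powers of the fundamental ideal, where $\bI^n$ is the Witt sheaf for $n\leq 0$, and $\eta$ acts as the inclusion. Thus $[\Sigma^\infty V_+,\Sigma^{a,b}\KW]=H^{a-b}_{\mathrm{Nis}}(V,\bI^b)$ for smooth $V$. The Milnor conjectures \cite{V2,OVV} give $\HF_{**}=k^M_*[\tau]$ and cofiber sequences
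\begin{equation}\label{eq:cofib}
\Sigma^{1,1}\KW\xrightarrow{\eta}\KW\xrightarrow{r}\kM\xrightarrow{\partial}\Sigma^{2,1}\KW,\qquad\qquad \Sigma^{0,-1}\HF\xrightarrow{\tau}\HF\xrightarrow{\pi}\kM.
\end{equation}
The \emph{$\eta$-Bockstein} is $d:=r\partial$. It satisfies $d^2=0$. For any field $L$ we have
\begin{equation}\label{eq:AP}
\cd_2(L)<m\quad\Longrightarrow\quad k^M_m(L)=0\quad\Longrightarrow\quad\bI^m(L)=0,
\end{equation}
by \cite{V2} and the Arason--Pfister theorem $\bigcap_j\bI^j(L)=0$ \cite[X.5]{La}.

A spectrum is \emph{effective} if it lies in the localizing subcategory generated by suspension spectra of smooth schemes. The effective cover of $\KW$ is $\HW$, by definition, and that of $\kM$ is $\HF$. By \cite[Thm.~17]{Ba}, the resulting square of commutative ring spectra
\begin{equation}\label{eq:square}
\begin{tikzcd}
\HW\ar[r]\ar[d]&\HF\ar[d,"\pi"]\\
\KW\ar[r,"r"]&\kM
\end{tikzcd}
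\end{equation}
is a homotopy pullback. In particular $\HW_{**}=K^W_*[\tau]/(\eta\tau)$.

All elements of $K^W_*$ come from the sphere spectrum, so they act in the same way from the left and from the right. Since $-\langle-1\rangle=1$ in $K^W_0$, elements on the $i$-line and the $j$-line of $\KW_{**}\HW$ commute up to the sign $(-1)^{ij}$.

\subsection{Base Change}\label{sec:base}
Extension of the base field commutes with truncations and effective covers \cite[App.~B]{BHo}, so \eqref{eq:cofib} and \eqref{eq:square} are pulled back from the prime field. For a spectrum pulled back from the prime field, the homotopy groups over $k$ are the colimit of those over the finitely generated subfields of $k$ \cite[App.~A]{Ho}. We refer to this as \emph{continuity}.

The element $\rho^2\in K^W_2(k)=\bI^2(k)$ is the Pfister form $\langle1,1,1,1\rangle$, so it vanishes exactly when $-1$ is a sum of two squares. By \eqref{eq:AP} this holds for $F$ and $k$ as in Theorem~\ref{introthm}. \emph{From now on we assume $\rho^2=0$.} In particular $4=0$ in $W(k)$.

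We fix a small subfield $k_0\subset k$ in which $\rho^2=0$. In characteristic $p$ let $k_0=\F_p$. In characteristic $0$ let $k_0=\Q(\alpha,\beta)$, where $\alpha^2+\beta^2=-1$. When $F$ is given, we take $\alpha,\beta\in F$. The field $k_0$ is nonreal and has transcendence degree at most $1$ over the prime field, so $\cd_2(k_0)\leq3$ by \cite[II.4]{Se}. Hence $k^M_n(k_0)=0$ for $n\geq4$. An extension of transcendence degree $m$ raises $\cd_2$ by at most $m$ \cite[II.4.2]{Se}.

\subsection{A Vanishing Line}
We need two general facts about smooth projective varieties $Y$.
\begin{enumerate}[(a)]
\item The spectrum $\Sigma^\infty Y_+$ is strongly dualizable, and its dual is the Thom spectrum $\Th(-T_Y)$ \cite{Ri}.
\item Let $P$ be a perfect field of characteristic not $2$. In $\SH(P)_{(2)}$, the suspension spectrum of every smooth $P$-scheme of finite type lies in the thick subcategory generated by the $\Sigma^\infty Y_+$ with $Y$ smooth and projective over $P$ \cite[Prop.~B.1]{LYZ}.
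\end{enumerate}
Statement (b) is due to Riou. It uses Gabber's alterations, as does \eqref{eq:A} in positive characteristic.

\begin{proposition}\label{vanishing}
If $\cd_2(k)\leq n$, then $\KW_{p,q}\HW=0$ for all $p$ and all $q<-n$.
\end{proposition}
\begin{proof}
Fix $q<-n$ and let $P$ be the prime field. The spectra $X\in\SH(P)$ with $\KW_{*,q}X_k=0$ form a localizing subcategory. Membership depends only on $X_{(2)}$, because $4=0$ in $W(k)$. Since $\HW$ is effective, (b) reduces us to proving $\KW_{*,q}(\Sigma^\infty Y_+)=0$ for a connected smooth projective $k$-scheme $Y$, say of dimension $m$.

By (a), the groups in question are $[\Sigma^{p,q}\Th(-T_Y),\KW]$. By Mayer--Vietoris we may replace $Y$ in this expression by an open subscheme $V$ on which $T_Y$ is trivial. The groups then become
\[
[\Sigma^{p-2m,\,q-m}\Sigma^\infty V_+,\KW]=H_{\mathrm{Nis}}^{m-p+q}(V,\bI^{m-q}).
\]
A connected \'etale $V$-scheme has a function field $L$ with $\cd_2(L)\leq m+n<m-q$, and the sections of $\bI^{m-q}$ over it inject into $\bI^{m-q}(L)=0$. So the sheaf is zero on the small Nisnevich site of $V$.
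\end{proof}

\section{The Motivic Steenrod Algebra and the Bockstein}
We quote the following from \cite[Sec.~9, 12, 13]{V1} and \cite[Sec.~5.1]{HKO}. The generators in \eqref{eq:A} have bidegrees $|\tau_i|=(2^{i+1}-1,2^i-1)$ and $|\xi_i|=(2^{i+1}-2,2^i-1)$. The left $\HF$-module $\HF\wedge\HF$ is free on those monomials in the $\tau_i$ and $\xi_i$ that are squarefree in the $\tau_i$. The conjugation $\iota$ exchanges the two units, and $\otau=\iota(\tau)=\eta_R(\tau)$. In particular neither $\tau$ nor $\otau$ is a zero divisor. With $\xi_0=1$ we have
\begin{gather}
\xi_n=\sum_{i=1}^n\xi_{n-i}^{2^i}\oxi_i\quad(n\geq1),\qquad \tau_n=\sum_{i=0}^n\xi_{n-i}^{2^i}\iota(\tau_i),\label{eq:conj}\\
\Delta(\oxi_n)=\sum_{i=0}^n\oxi_i\otimes\oxi_{n-i}^{\,2^i},\qquad \Delta(\tau_n)=\tau_n\otimes1+\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\tau_i.\notag
\end{gather}
Thus $\oxi_1=\xi_1$ and $\F_2[\oxi_1,\oxi_2,\ldots]=\F_2[\xi_1,\xi_2,\ldots]$. The operations $\Sq^1$ and $\Sq^2$ are dual to $\tau_0$ and $\xi_1$ in the monomial basis, and they satisfy the Cartan formula
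\[
\Sq^2(xy)=\Sq^2(x)\,y+x\,\Sq^2(y)+\tau\,\Sq^1(x)\,\Sq^1(y).
\]

If $\Delta(x)=\sum x'\otimes x''$, an operation $\theta$ acts by $\theta^R(x)=\sum x'\,\eta_R\langle\theta,x''\rangle$ and $\theta^L(x)=\sum\langle\theta,\iota x'\rangle\, x''$; see \cite{Bo}. By \eqref{eq:conj}, each $\iota(\tau_n)$ is an $\F_2[\xi_1,\xi_2,\ldots]$-linear combination of the $\tau_i$. The pairings can therefore be read off, and we obtain the following values, where $j\geq2$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
&\tau_0&\tau_1&\tau_j&\xi_1&\oxi_j\\\hline
(\Sq^2)^R&0&0&0&1&0\\
(\Sq^2)^L&0&\tau_0&0&1&\oxi_{j-1}^{\,2}\\
(\Sq^1)^L&1&0&0&0&0
\end{array}
\end{equation}

The next lemma comes from \cite[Sec.~6]{BH}. We include a proof.

\begin{lemma}\label{bockstein}
We have $d\circ\pi=\pi\circ\Sq^2$.
\end{lemma}
\begin{proof}
A map $\HF\to\Sigma^{2,1}\kM$ is the same as an $\HF$-module map $\HF\wedge\HF\to\Sigma^{2,1}\kM$. It is determined by its values on the basis monomials on the $1$-line, which are $\xi_1$ and $\tau_0$. Hence $d\pi=\pi(e\,\Sq^2+a\,\Sq^1)$ with $e\in\F_2$ and $a\in k^M_1$.

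Since $\eta$ acts as zero on $\KW_{**}\HF$, the differential $d^L$ on $\kM_{**}\HF=A/\tau$ has image $\im r^L$, which contains $1$. The only nonzero element of $A/\tau$ in bidegree $(2,1)$ is $\xi_1$, and $d^L\xi_1=e$. So $e=1$. Then $0=d^Ld^L\tau_1=d^L\tau_0=a$.
\end{proof}

\section{Building Blocks of the Fiber Product}
We now study the rings
\[
B:=\HF_{**}\HW,\qquad C:=\kM_{**}\HW,\qquad M:=\KW_{**}\HW.
\]

\subsection{Computation of \texorpdfstring{$\HF\wedge\HW$}{the Mod 2 Homology}}
Let $U:=k^M_*[\tau,u_1,u_2,\ldots]/(u_1^4-\tau^2u_2)$. This ring maps to $A$, because $\rho^2=0$ gives $\tau_0^4=(\rho\tau_1+\otau\xi_1)^2=\tau^2\xi_1^2$.

\begin{proposition}\label{basis}
The map $B\to A$ is injective. Its image is the free $U$-module with basis $\tau_S\zeta_I$.
\end{proposition}
\begin{proof}
We have $\HF_{**}\kM=A/\otau$. Since $\eta$ acts as zero on $\HF_{**}\KW$, the map $r^R$ identifies this ring with $\ker d^R\subset A/\otau$. The Mayer--Vietoris sequence of \eqref{eq:square} then identifies $B$ with the preimage of $\ker d^R$ under the surjection $A\to A/\otau$.

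We will use twice that in a free $k^M_*$-module, a family congruent to a basis modulo $\rho$ is again a basis. Indeed, any endomorphism of the form $1+\rho f$ is its own inverse.

Let $\mu$ run through the monomials $\tau_S\zeta_I\prod_iu_i^{a_i}$ with $a_1\leq1$. The elements $\tau^n\xi_1^\epsilon\mu$ form a $k^M_*$-basis of $A$, and hence so do the elements $\otau^n\xi_1^\epsilon\mu$. By Lemma~\ref{bockstein} and the Cartan formula, $d^R$ is a $k^M_*$-linear derivation of $A/\otau$. By \eqref{eq:table} it kills $\mu$ and sends $\xi_1\mu$ to $\mu$. So $B$ has the $k^M_*$-basis $\otau^n(\otau\xi_1)^\epsilon\mu$.

In particular the ring $B$ contains $\tau_0$ and $\tau_1$. Therefore $\otau\equiv\tau$ and $\otau\xi_1\equiv\tau_0^2$ modulo $\rho B$, and the elements $\tau^nu_1^{2\epsilon}\mu$ form another $k^M_*$-basis of $B$. This is the claim.
\end{proof}

Define a $U$-linear map
\[
D\colon B\to B,\qquad D(\tau_S\zeta_I):=\tau_S\,c(I),
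\]
and put $b:=u_1^3\zeta_1=\tau_0^3\tau_1$.

\begin{lemma}\label{relations}
The relations {\rm(R1)--(R4)} hold in $B$ for the elements \eqref{eq:gens} together with $t_j=\tau_j$ and $s=b$. Moreover $w_n\in\tau B+DB$.
\end{lemma}
\begin{proof}
The relations (R1) and the last statement are clear. Squaring the first formula of \eqref{eq:conj} shows inductively that $g_m=\xi_m^2$. Next,
\[
t(\{i\})+\rho\,c(\{1,i\})+u_1^2u_i=(\tau+\rho\tau_0)\zeta_i+(\rho\tau_1+\tau_0^2)u_i=\otau\big(\oxi_i+\xi_1\oxi_{i-1}^{\,2}\big)\qquad(i\geq2).
\]
Applying \eqref{eq:conj} twice gives $w_n=\otau\big(\sum_{i=2}^n\xi_{n-i}^{2^i}\oxi_i+\xi_1\xi_{n-1}^2\big)=\otau\xi_n$. By \eqref{eq:A} it follows that $v_i=\zeta_i^2$ for all $i\geq1$ and that (R2) holds.

For the remaining relations we compute in the polynomial ring over $\F_2$ on symbols $\tau,u_i,\zeta_i$, with $v_i=\zeta_i^2$, and then map to $B$. Let $\delta$ be the derivation with $\delta\zeta_i=u_i$ and $\delta u_i=\delta\tau=0$. Then $\delta^2=0$ and
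\[
c(I)=\delta\zeta_I,\qquad t(I,J)=\tau\zeta_I\zeta_J,\qquad c(I,J)=\delta(\zeta_I\zeta_J).
\]
Now (R3) is immediate, and (R4) amounts to
\[
\delta\zeta_I\cdot\delta\zeta_J=\delta(\delta\zeta_I\cdot\zeta_J),\qquad u_1^3\zeta_1\cdot\delta\zeta_J=u_1^3\,\delta(\zeta_1\zeta_J)+u_1^4\zeta_J,
\]
since $u_1^4\zeta_J=\tau u_2\,t(J)$ in $B$.
\end{proof}

\subsection{Computation of \texorpdfstring{$\kM\wedge\HW$}{the Bockstein Homology}}
As $\tau$ is not a zero divisor in $B$, we have $C=B/\tau B$. From here on $r$, $\partial$ and $d$ act on the left smash factor.

\begin{lemma}\label{koszul}
The differential $d$ on $C$ is a derivation, and it is the reduction of $D$. Its homology $\cH$ is the free $k^M_*$-module with basis $b^\epsilon\tau_S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{bockstein}, $d$ is induced by the operator $(\Sq^2)^L$ on $B$. The Cartan formula in $B$ shows that it is a $k^M_*$-linear derivation. The inclusion $B\subset A$ commutes with $(\Sq^2)^L$, so \eqref{eq:table} gives $d\tau_j=0$ for $j\geq2$ and $d\zeta_i=u_i$ for $i\geq1$. Then also $du_i=d^2\zeta_i=0$. Hence $d$ is the reduction of $D$.

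Since $U/\tau=k^M_*[u_1,u_2,\ldots]/(u_1^4)$, Proposition~\ref{basis} gives an isomorphism of complexes
\[
C\cong k^M_*\{\tau_S\}\otimes\big(\F_2[u_1]/u_1^4\big)\{1,\zeta_1\}\otimes\bigotimes_{i\geq2}\F_2[u_i]\{1,\zeta_i\}.
\]
Here braces denote free modules, tensor products are over $\F_2$, and the infinite tensor product is the union of the finite ones. The first factor has zero differential. The second has homology $\F_2\{1,b\}$, and each further factor has homology $\F_2\{1\}$. Apply the K\"unneth formula.
\end{proof}

The class $\tau_j$ lies on the $2^j$-line and $b$ lies on the $5$-line. So each line carries at most one basis element of $\cH$, and the $i$-line carries none if $i\equiv2,3\pmod4$.

\subsection{Computation of \texorpdfstring{$\KW\wedge\HW$}{the Witt K-Theory Homology}}
The first sequence in \eqref{eq:cofib} gives an exact sequence
\[
\cdots\to M_{p-1,q-1}\xrightarrow{\eta}M_{p,q}\xrightarrow{r}C_{p,q}\xrightarrow{\partial}M_{p-2,q-1}\xrightarrow{\eta}\cdots.
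\]
Let $\oM$ be the quotient of $M$ by the ideal $\ker\eta=\partial C$.

\begin{proposition}\label{free}
There are elements $s,t_2,t_3,\ldots\in M$, defined over $k_0$, with $r(s)=b$ and $r(t_j)=\tau_j$. Moreover:
\begin{enumerate}[\rm(i)]
\item The map $r$ sends $\ker\eta$ isomorphically onto $dC$.
\item The ring $\oM$ is commutative, and it is a free $K^W_*$-module with basis $s^\epsilon t_S$.
\item If $k\supset F\supset k_0$ with $k^M_2(F)=0$, then $s^2=0$ and $t_j^2=\rho t_{j+1}$ in $\oM$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every $r(x)$ is a cycle. It is a boundary $r\partial(y)$ exactly when $x\in\partial C+\eta M$. So $r$ induces an injective ring map
\begin{equation}\label{eq:derived}
\oM/\eta\oM\hookrightarrow\cH.
\end{equation}

We first construct the lifts over $k_0$. Let $z$ be $\tau_j$ or $b$. Since $r\partial z=0$, we have $\partial z=\eta x$ with $|x|=|z|-(3,2)$. We claim that $\cH$ vanishes in bidegree $|x|-(n,n)$ for all $n\geq0$. For $z=\tau_j$ these bidegrees lie on the $(2^j-1)$-line, where $\cH$ is zero. For $z=b$ we have $|x|=(3,-1)$, and as $|\tau_2|=(7,3)$ the groups are $k^M_{4+n}(k_0)\cdot\tau_2=0$. By \eqref{eq:derived}, the class of $x$ in $\oM$ is therefore divisible by every power of $\eta$. It is zero by Proposition~\ref{vanishing}. Hence $\partial z=\eta x=0$, and $z$ lifts to $M$. Base change gives the lifts over $k$.

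(i) By Lemma~\ref{koszul}, the existence of these lifts shows that \eqref{eq:derived} is bijective. Thus $\ker d=rM+dC=rM=\ker\partial$, which says that $r$ is injective on $\partial C=\ker\eta$. Its image is $dC$.

(ii) By (i) we have $\ker\eta\cap\eta M=0$, so $\eta$ is injective on $\oM$. Let $f$ be the evident map to $\oM$ from the free $K^W_*$-module on the symbols $s^\epsilon t_S$. Multiplication by $\eta$ is injective on its source and target, and $f$ is bijective modulo $\eta$ because \eqref{eq:derived} is. By the snake lemma, $\eta$ acts bijectively on the kernel and on the cokernel of $f$.

Suppose that $k$ is finitely generated over $k_0$. Then the source and target of $f$ vanish in all sufficiently negative weights, by \eqref{eq:AP} and Proposition~\ref{vanishing}. So the kernel and cokernel are zero. The general case follows by continuity. Finally, $\oM$ is commutative because it is generated by $s$ and by elements on even lines, which are central.

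(iii) It suffices to work over $F$. By (ii) the $10$-line of $\oM$ is zero, so $s^2=0$. By Lemma~\ref{relations}, the element $t_j^2-\rho t_{j+1}$ maps to zero in $\cH$, so it is divisible by $\eta$. The only basis element on its line is $t_{j+1}$. Comparing weights, we see that it lies in $\eta K^W_2(F)\cdot t_{j+1}$, which is zero by \eqref{eq:AP}.
\end{proof}

\section{\texorpdfstring{$\HW\wedge\HW$}{The Main Theorem}}
Let $R'$ be the commutative $K^W_*$-algebra with generators $s,t_j,c(I),t(I)$ and relations (R1)--(R4). Let $T'\subset R'$ be the ideal generated by all $c(I)$ and $t(I)$. By (R1) it is a $U$-module. Lemma~\ref{relations} provides a ring map $\phi\colon R'\to B$.

\begin{lemma}\label{complete}
The map $\phi$ sends $T'$ isomorphically onto $\tau B+DB$.
\end{lemma}
\begin{proof}
Define $U$-linear maps $\bt,\bc\colon B\to T'$ by
\[
\bt(\tau_S\zeta_I):=t_S\,t(I),\qquad \bc(\tau_S\zeta_I):=t_S\,c(I).
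\]
Then $\phi\bt$ is multiplication by $\tau$, and $\phi\bc=D$.

\emph{Step 1: $T'=\bt B+\bc B$.} Let $N_0$ be the $U$-span of all $c(I)$ and $t(I)$. We must show that $N:=\sum_St_SN_0$ is an ideal. By (R3) and (R4),
\begin{equation}\label{eq:closure}
xN_0\subset N_0+v_1N_0\qquad\text{for }x=s,\ c(I),\ t(I).
\end{equation}
For $x=t(\{i\})$ with $i\geq2$ no factor $v_1$ occurs, so multiplication by $t(\{i\})$ preserves $N_0$. Since $\rho^2=0$, we have $\rho v_1=\rho(t(\{2\})+u_1^2u_2)$, and this element preserves $N_0$ as well. By \eqref{eq:closure} so does $\rho\,c(I)$. Hence every $w_n$ preserves $N_0$, and therefore $N$.

Next we show $t_jt_SN_0\subset N$ for all $j$, by induction on the size of $S$. This is clear if $j\notin S$. Otherwise use $t_jt_S=\rho\, t_{j+1}t_{S\setminus j}+w_{j+1}t_{S\setminus j}$. So the $t_j$ preserve $N$, and hence so does $v_1=\rho t_2+w_2$. By \eqref{eq:closure}, all generators of $R'$ preserve $N$.

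\emph{Step 2: $\bc(\tau y)=\bt(Dy)$ and $\bc(Dy)=0$ for $y\in B$.} It suffices to show
\[
\tau\,c(I)=\sum_{i\in I}u_i\,t(I\setminus i),\qquad\sum_{i\in I}u_i\,c(I\setminus i)=0.
\]
The first formula is the relation for $c(I)t(\emptyset)$. The second is the relation for $c(I)c(\emptyset)$ if $1\notin I$, and the relation for $c(I\setminus1)c(\{1\})$ if $1\in I$.

\emph{Step 3.} By Step 1, $\phi(T')=\tau B+DB$. Suppose that $z=\bt x+\bc y$ maps to zero, so that $Dy=\tau x$. Then $y$ is a cycle in $C$. By Lemma~\ref{koszul}, it is congruent modulo $\tau B+DB$ to a $k^M_*$-linear combination of the elements $\tau_S$ and $b\tau_S$. By (R1),
\[
\bc(\tau_S)=0,\qquad \bc(b\tau_S)=u_1^4\,t_S=\bt(\tau u_2\tau_S).
\]
Together with Step 2 this gives $\bc y\in\bt B$, so $z=\bt x'$ for some $x'\in B$. Then $\tau x'=\phi(z)=0$. Hence $x'=0$ and $z=0$.
\end{proof}

\begin{theorem}\label{mainthm}
Suppose that $k$ contains a field $F$ with $k^M_2(F)=0$, and let $R:=\HW_{**}\HW$. The ideal $T\subset R$ of elements killed by $\eta$ contains all $\eta$-power torsion, and it maps isomorphically onto $\tau B+DB\subset A$. There is an isomorphism of $K^W_*$-algebras $R'\cong R$ that lifts $\phi$ and sends $T'$ onto $T$. The left and right units send $\tau\in\HW_{**}$ to $t(\emptyset)$ and $t(\emptyset)+\rho u_1$, respectively. In particular, Theorem~\ref{introthm} holds.
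\end{theorem}
\begin{proof}
Smash \eqref{eq:square} with $\HW$ on the right. Since $B\to C$ is surjective, we obtain $R=M\times_CB$. As $\eta B=0$, the ideal $T$ is the preimage of $\ker\eta$ under the surjection $R\to M$. Hence $R/T=\oM$, and $\eta$ is injective on this quotient. By Proposition~\ref{free}(i), the projection to $B$ identifies $T$ with the preimage of $dC$, which is $\tau B+DB$. It follows that
\[
R\longrightarrow\oM\times B
\]
is injective. In particular $R$ is commutative.

Let $c(I),t(I)\in T$ be the unique lifts of the elements \eqref{eq:gens}. Let $s,t_j\in R$ be the pairs $(s,b)$ and $(t_j,\tau_j)$ given by Proposition~\ref{free}. The relations (R1)--(R4) hold in $B$ by Lemma~\ref{relations}. In $\oM$ they reduce to $s^2=0$ and $t_j^2=\rho t_{j+1}$, which hold by Proposition~\ref{free}(iii). So they hold in $R$, and we obtain a map $R'\to R$.

By Lemma~\ref{complete} this map restricts to a bijection $T'\to T$. The quotient
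\[
R'/T'=K^W_*[s,t_2,t_3,\ldots]/(s^2,\ t_j^2-\rho t_{j+1})
\]
is spanned by the monomials $s^\epsilon t_S$, and these map to a basis of $R/T=\oM$ by Proposition~\ref{free}(ii). So $R'/T'\to R/T$ is bijective as well, and $R'\cong R$.

Since $\eta\tau=0$ in $\HW_{**}$, both units send $\tau$ into $T$. The two values are thus determined by their images $\tau$ and $\tau+\rho\tau_0$ in $A$. Finally, in the presentation of Theorem~\ref{introthm} the coefficient $\tau$ can be eliminated in favor of $t(\emptyset)+\rho u_1$, and what remains is the presentation of $R'$.
\end{proof}

\begin{corollary}\label{cor}
Under the same hypothesis,
\[
\mathrm{HW}_{**}\mathrm{HW}\cong W(k)[\eta^{\pm1}][y,x_2,x_3,\ldots]/(y^2,\ x_j^2-2x_{j+1}),\qquad |y|=(5,0),\quad|x_j|=(2^j,0).
\]
\end{corollary}
\begin{proof}
We have $R[\eta^{-1}]=(R'/T')[\eta^{-1}]$ and $K^W_*[\eta^{-1}]=W(k)[\eta^{\pm1}]$. Put $y=\eta^{-1}s$ and $x_j=\eta^{1-2^j}t_j$, and use $\eta\rho=-2=2$.
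\end{proof}

\end{document}
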